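\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Cauchy--Mirimanoff polynomials]{Almost all Cauchy--Mirimanoff polynomials are irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The common zeros of the power sums $p_1$ and $p_n$ in three variables are governed by the polynomial $1+t^n+(-1)^n(t+1)^n$. Mirimanoff conjectured in 1903 for prime $n$, and Conca, Krattenthaler and Watanabe expected for all $n$, that this polynomial is irreducible over $\QQ$ once the factors $t$, $t+1$ and $t^2+t+1$ are removed. We prove this for a set of $n$ of density one, and we do so for both polynomials $1+t^n\pm(t+1)^n$. We also prove it for $n=mq$, where $m\geq2$ is fixed and $q$ is a large prime. An auxiliary construction shows that the size of an irreducible factor is determined by its degree. Values at roots of unity then force the degree, divided by $n$, to be close to several quotients of logarithms at once, and the six exponentials theorem leaves only one possibility. The case of prime $n$ remains open.
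\end{abstract}
\maketitle

\section{Introduction}
For $n\geq2$ and $\eps=\pm1$ let
\begin{equation}
P_n^\eps(t)=t^n+1+\eps(t+1)^n,
\end{equation}
and let $E_n^\eps$ be what is left of $P_n^\eps$ after all factors $t$, $t+1$ and $t^2+t+1$ have been divided out. Up to sign, the $E_n^-$ are the Cauchy--Mirimanoff polynomials. They arise from cutting the Fermat curve $x^n+y^n=z^n$ with the line $x+y=z$. Mirimanoff \cite{Mi} conjectured that $E_n^-$ is irreducible over $\QQ$ for every prime $n\geq11$, and the same is expected for composite $n$, see \cite{He}.

These polynomials also appear in commutative algebra. Write $p_k=x_1^k+x_2^k+x_3^k$ and
$$f_n(t)=p_n(t,1,-1-t)=1+t^n+(-1)^n(t+1)^n .$$
Conca, Krattenthaler and Watanabe \cite{CKW} asked which triples of power sums are regular sequences. For the triple $p_1,p_b,p_c$ with $6\mid bc$ the issue is whether $f_b$ and $f_c$ are coprime. In \cite[Remark~2.14]{CKW} they proposed a structural reason: apart from the three factors above, every $f_n$ should be irreducible. Coprimality is now known by work of Beukers \cite{Be} and of Conca, Singh and Soundararajan \cite{CSS}, but their arguments do not give irreducibility.

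Irreducibility has been proved for $E_n^-$ when $n$ is twice a prime (Filaseta, see \cite{He}) or three times a prime (Irick \cite{Ir}). It has been proved for $f_n$ when $n=3^u(3^v+1)$ with $u>0$ \cite{CKW}, and further special families are treated in \cite{KH}. Tzermias \cite{Tz} studied the possible factors for prime $n$. Nanninga \cite{Na} treats $E_n^+$ for odd $n$ and $E_n^-$ for even $n$ not divisible by $64$; in both cases the sign is opposite to that of $f_n$. For $f_n$ itself, and so for the Cauchy--Mirimanoff polynomials of odd index, the published cases known to us form a set of density zero.

We prove that \emph{$E_n^+$ and $E_n^-$ are irreducible over $\QQ$ for all $n$ outside a set of density zero}, see Theorem~\ref{main}. For instance, this holds for all large odd multiples of any product of two distinct odd primes. The same theorem covers $n=mq$ for every fixed $m\geq2$ and all large primes $q$. Mirimanoff's original case is $m=1$, and we do not reach it.

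The proof has three parts. Let $F$ be an irreducible factor of degree $d$. First we show that $|F|$ behaves like $|P_n^\eps|^{d/n}$, see Proposition~\ref{size}. Next we evaluate $F$ at a fixed root of unity $\zeta$ with $\zeta^n=-1$. The value $P_n^\eps(\zeta)=\eps(1+\zeta)^n$ is exponentially small at certain places, and at each of them a single root is responsible. Since $F$ either has that root or does not, the product formula puts $d/n$ close to one of finitely many quotients of logarithms of algebraic numbers, see Proposition~\ref{ratios}. Finally, three choices of $\zeta$ and the six exponentials theorem show that $d/n$ is close to $1$.

The second part is a form of Runge's method. The first combines two known ideas. One is the variational proof of equidistribution of small points, due to Szpiro, Ullmo and Zhang \cite{SUZ} and extended by Yuan \cite{Yu}. The other is Thue's method, which Amoroso, Masser and Zannier \cite{AMZ}, following \cite{Be}, used to bound the heights of roots of polynomials such as $P_n^\eps$. We do not use their results. Apart from standard facts, we rely only on Dyson's lemma, a lower bound for linear forms in two logarithms, and the six exponentials theorem.

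\section{Irreducibility of Cauchy--Mirimanoff polynomials}
Throughout, $n\geq8$, $\eps=\pm1$ and $P=P_n^\eps$. An \emph{essential factor} is a primitive polynomial $F\in\ZZ[t]$ which is irreducible over $\QQ$ and divides $E_n^\eps$. Its degree is always denoted by $d$. By Gauss's lemma, $P=FG$ with $G\in\ZZ[t]$.

\begin{question}
For which $n$ is $E_n^\eps$ a constant multiple of a single essential factor?
\end{question}

We start with some elementary facts. We have $P'=nW$, where $W=t^{n-1}+\eps(t+1)^{n-1}$ satisfies
\begin{equation}\label{W}
W-\frac{tW'}{n-1}=\eps(t+1)^{n-2},\qquad W-\frac{(t+1)W'}{n-1}=-t^{n-2}.
\end{equation}
So $W$ has no multiple root in any field in which $n-1\neq0$.

\begin{lemma}\label{basic}
The polynomial $E_n^\eps$ is not constant. If $F$ is an essential factor and $F(\alpha)=0$, then:
\begin{itemize}
\item[(1)] $F(0)$, $F(-1)$ and the leading coefficient of $F$ divide $2n$. In particular $2n\alpha$, $2n/\alpha$ and $2n/(1+\alpha)$ are algebraic integers.
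\item[(2)] $1/(4n)<|\alpha|<4n$ and $|1+\alpha|>1/(4n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sum a_jt^j$ be either $P(t)$ or $P(t-1)$. Then $|a_j|\leq2n^j$, and the lowest non-zero term is $2$ or $\pm nt$. For $0<|t|\leq1/(4n)$ the other terms add up to at most $2/3$ of the lowest one in absolute value. Together with $t^nP(1/t)=P(t)$, this gives (1) and (2).

We also see that $0$ and $-1$ are at most simple roots of $P$. By \eqref{W}, every root is at most double. Since $\deg P\geq n-1$, we get $\deg E_n^\eps\geq n-7$.
\end{proof}

We need a crude lower bound for $d$. Let $h$ be the absolute logarithmic height. The theorem of Baker and W\"ustholz \cite{BW}, applied to $\log w$ and $\log(-1)$, gives an absolute constant $c_0$ such that
\begin{equation}\label{baker}
\log|w^k-1|\geq-c_0D^5(1+h(w))\log(2k)
\end{equation}
whenever $w\neq0$ is algebraic of degree at most $D$, $k\geq1$ and $w^k\neq1$.

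\begin{lemma}\label{lowdegree}
If $n$ is large, every essential factor has degree $d>n^{1/20}$.
\end{lemma}

\begin{proof}
Suppose $d\leq n^{1/20}$, and let $\alpha$ be a root of $F$. Let $z_1,z_2,z_3$ be the numbers $1,\alpha,1+\alpha$ in order of decreasing modulus, and put $w=z_2/z_1$ and $\rho=|z_3/z_1|$. By Lemma~\ref{basic}, $h(w)=O(\log n)$. The equation $P(\alpha)=0$ gives $|w^n\pm1|=\rho^n$ for one choice of sign. If $\rho<1$, then $0<|w^{2n}-1|\leq2\rho^n$, and \eqref{baker} yields
$$n\log(1/\rho)=O(n^{1/4}\log^2n).$$
So in all cases $|\alpha|$ and $|1+\alpha|$ are $1+O(n^{-7/10})$, and hence $\alpha^2+\alpha+1=O(n^{-7/10})$. In particular $\alpha$ is not real, so $d\geq2$.

Let $c$ be the absolute value of the leading coefficient of $F$. The resultant of $F$ and $t^2+t+1$ is a non-zero integer, so
\begin{equation}\label{res}
1\leq c^2\,(c_1n^{-7/10})^d
\end{equation}
with an absolute constant $c_1$. Since $c\leq2n$, this forces $d=2$. Then $c$, $F(0)$ and $F(-1)$ are divisors of $2n$ with greatest common divisor $1$, so their product divides $(2n)^2$. Both $|F(0)|$ and $|F(-1)|$ are at least $c/2$. Hence $c=O(n^{2/3})$, which contradicts \eqref{res} because $4/3<7/5$.
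\end{proof}

For $\beta\in\CC$ put
$$U(\beta)=\log\max\{1,|\beta|,|1+\beta|\}.$$
Away from the roots, $\log|P|$ is close to $nU$. The next statement says that each factor takes a proportional share.

\begin{proposition}\label{size}
Let $F$ be an essential factor of degree $d\geq12$. If $|\beta|\leq2$ and $\beta$ has distance at least $n^{-2}$ from every root of $F$, then
$$\log|F(\beta)|=d\,U(\beta)+O(d^{3/4}\log n),$$
with an absolute implied constant.
\end{proposition}

The proof occupies the appendix. By Lemma~\ref{lowdegree}, the error term is $o(d)$ as $n\to\infty$.

We now turn to roots of unity. Let $X_e$ be the set of primitive $e$-th roots of unity. Call $e\geq3$ \emph{admissible} for $n$ if $(-\xi)^n=-1$ for $\xi\in X_e$. In that case
\begin{equation}\label{value}
P(-\xi)=\eps(1-\xi)^n\qquad(\xi\in X_e).
\end{equation}
The number $6$ is never admissible, so $|1-\xi|\neq1$. Thus $X_e$ is the union of the sets $X_e^+$ and $X_e^-$ on which $|1-\xi|>1$ and $|1-\xi|<1$, respectively. Put
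$$N_e=\prod_{\xi\in X_e}(1-\xi),\qquad b_e=\prod_{\xi\in X_e^+}(1-\xi).$$
If $e$ is a power of a prime, then $N_e$ is that prime and $1-\xi$ is a prime element of $\ZZ[\xi]$. Otherwise $N_e=1$ and $1-\xi$ is a unit. In both cases $X_e^+$ is non-empty, and $b_e$ is a real algebraic number greater than $1$.

Consider the algebraic numbers
\begin{equation}\label{a}
a=N_e^{\kappa}\prod_{\xi\in S}|1-\xi|^{-1},\qquad\kappa\in\{0,1\},\quad S\subseteq X_e^-.
\end{equation}
They all satisfy $a\geq1$. Let $\Lambda_e$ be the finite set of quotients $\log a/\log b_e$, where $a$ runs through those numbers \eqref{a} which are greater than $1$.

\begin{proposition}\label{ratios}
Fix $e$, and let $n$ tend to infinity through integers for which $e$ is admissible. Then the distance from $d/n$ to $\Lambda_e$ tends to zero, uniformly over the essential factors $F$.
\end{proposition}

\begin{proof}
We compute the norm $N=\prod_{\xi\in X_e}|F(-\xi)|$ in two ways. Implied constants may depend on $e$. We write $\zeta=-\xi$.

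If $\xi\in X_e^+$, then for large $n$ the term $(t+1)^n$ dominates $P$ on a fixed neighbourhood of $\zeta$. So $P$ has no root there, and Proposition~\ref{size} gives
$$\log|F(\zeta)|=d\log|1-\xi|+o(d).$$

If $\xi\in X_e^-$, then $P(\zeta+u/n)$ tends to $1-\exp(u/\zeta)$ uniformly for $|u|\leq2$. The only zero of the limit in this disc is a simple zero at $u=0$. By Hurwitz's theorem, $P$ has exactly one root $\alpha_\xi$ within distance $1/n$ of $\zeta$, and this root is simple. Moreover $n|\alpha_\xi-\zeta|$ is asymptotic to $|P(\zeta)|=|1-\xi|^n$. Put
$$S=\{\xi\in X_e^-:F(\alpha_\xi)=0\}.$$
For $\xi\in X_e^-\setminus S$, Proposition~\ref{size} gives $\log|F(\zeta)|=o(d)$. For $\xi\in S$ we apply it at $\beta=\zeta+2n^{-2}$ instead, and get $\log|F(\beta)|=o(d)$. Every root $\alpha\neq\alpha_\xi$ of $F$ satisfies $|\zeta-\alpha|/|\beta-\alpha|=1+O(1/n)$. Therefore
$$\log|F(\zeta)|=\log|F(\beta)|+\log\frac{|\zeta-\alpha_\xi|}{|\beta-\alpha_\xi|}+O(1)=n\log|1-\xi|+o(d).$$
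Summing over $X_e$, we obtain
\begin{equation}\label{norm1}
\log N=d\log b_e+n\sum_{\xi\in S}\log|1-\xi|+o(d).
\end{equation}

On the other hand, $F(\zeta)G(\zeta)=\eps\pi^n$ by \eqref{value}, where $\pi=1-\xi$. If $e$ is not a prime power, then $F(\zeta)$ is a unit and $N=1$. If $e$ is a prime power, then $F(\zeta)$ and $G(\zeta)$ equal $\pi^j$ and $\pi^{n-j}$ up to units, for some $j$, and $N=N_e^j$. The identity
$$F'(\zeta)G(\zeta)+F(\zeta)G'(\zeta)=n(\zeta^{n-1}+\eps\pi^{n-1})$$
shows that $\pi^{\min\{j,n-j\}}$ divides $n$. So $j$ or $n-j$ is $O(\log n)$. In both cases
\begin{equation}\label{norm2}
\log N=\kappa n\log N_e+O(\log n)\quad\text{for some }\kappa\in\{0,1\}.
\end{equation}
Comparing \eqref{norm1} and \eqref{norm2}, we find
$$d\log b_e=n\log a+o(d),$$
with $a$ as in \eqref{a}. Since $b_e>1$, this rules out $a=1$ for large $n$. Division by $n\log b_e$ finishes the proof.
\end{proof}

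It remains to exclude the elements of $\Lambda_e$ other than $1$. The rational ones are easily dealt with.

\begin{lemma}\label{rational}
Let $e\geq3$ be a prime power. If $\lambda\in\Lambda_e$ is rational, then $\lambda=1$.
\end{lemma}

\begin{proof}
For suitable $\kappa$ and $S$ we have
$$\kappa\sum_{\xi\in X_e}\log|1-\xi|-\sum_{\xi\in S}\log|1-\xi|=\lambda\sum_{\xi\in X_e^+}\log|1-\xi|.$$
For a prime power $e$, the numbers $\log|1-\xi|$, with one $\xi$ taken from each complex conjugate pair in $X_e$, are linearly independent over $\QQ$. Indeed, the real cyclotomic units are independent \cite[Lemma~8.1 and Theorem~8.2]{Was}, and $1-\xi$ is not a unit. Comparing the coefficients of a pair in $X_e^+$, we get $\lambda=\kappa$. Since $\lambda>0$, this means $\lambda=1$.
\end{proof}

For the irrational elements we use three values of $e$. Given $v\geq0$ and distinct odd primes $q_1,q_2$, put
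\begin{equation}\label{levels}
(e_0,e_1,e_2)=
\begin{cases}
(q_1,\ q_2,\ q_1q_2)&\text{if }v=0,\\
(2^{v+1},\ 2^{v+1}q_1,\ 2^{v+1}q_2)&\text{if }v\geq1.
\end{cases}
\end{equation}
All three numbers are admissible for every odd multiple of $2^vq_1q_2$, and $e_0$ is a prime power.

\begin{lemma}\label{independent}
The numbers $\log b_{e_0}$, $\log b_{e_1}$, $\log b_{e_2}$ are linearly independent over $\QQ$.
\end{lemma}

\begin{proof}
Suppose $b_{e_0}^{k_0}b_{e_1}^{k_1}b_{e_2}^{k_2}=1$ with integers $k_j$. At a prime ideal dividing $e_0$, the number $b_{e_0}$ has positive valuation and the other two are units. So $k_0=0$. Since $b_{e_2}>1$, it is enough to show that $k_1=0$. For $v=0$ this follows in the same way, from a prime ideal dividing $q_2$.

Let $v\geq1$, and write $e=e_1=e_0q_1$. The number $b_e^{k_1}=b_{e_2}^{-k_2}$ lies in $\QQ(X_{e_1})\cap\QQ(X_{e_2})=\QQ(X_{e_0})$. Consider $\xi_0=\exp(2\pi i/e)$, which belongs to $X_e^-$, and the $q_1$ equally spaced points $\xi_0\eta$ with $\eta^{q_1}=1$. All but one of these points are conjugate to $\xi_0$ over $\QQ(X_{e_0})$. At least two of them lie on the closed arc $|1-z|\geq1$, which covers two thirds of the unit circle. Hence some automorphism $\sigma$ of $\QQ(X_e)$ over $\QQ(X_{e_0})$ sends $\xi_0$ into $X_e^+$, and so $\sigma(X_e^+)\neq X_e^+$.

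Among all subsets of $X_e$, the set $X_e^+$ is the only one on which the product of the $|1-\xi|$ is largest. Thus $|\sigma(b_e)|<b_e$. But $\sigma$ fixes $b_e^{k_1}$, so $k_1=0$.
\end{proof}

When $n$ has a very large prime factor, rationality comes from another source.

\begin{lemma}\label{ramified}
Let $n=mq$, where $m\geq2$ and $q>m$ is prime. Then the degree of an essential factor differs from a multiple of $q$ by at most $2(m+1)$.
\end{lemma}

\begin{proof}
A bar denotes reduction modulo $q$. The polynomial $\bar P$ is the $q$-th power of the reduction of $P_m^\eps$. So it is non-zero and has at most $m$ distinct roots.

Let $\beta$ be an integer of an unramified extension of $\QQ_q$, and let $\mu,\nu$ be the orders of $\bar F,\bar G$ at $\bar\beta$. Then $q$ divides $\mu+\nu$. If $\mu,\nu\geq3$, the first three Taylor coefficients of $F$ and of $G$ at $\beta$ are divisible by $q$. Then $q^2$ divides $P'(\beta)=nW(\beta)$ and $P''(\beta)=nW'(\beta)$, so $\bar\beta$ is a multiple root of $\bar W$. This contradicts \eqref{W}. Hence $\mu$ is within $2$ of a multiple of $q$.

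Summing over the roots of $\bar P$, we see that $\deg\bar F$ is within $2m$ of a multiple of $q$. Now apply the same argument, with $\beta=0$, to the factorization $P=t^dF(1/t)\cdot t^{n-d}G(1/t)$. It shows that $d-\deg\bar F$ is within $2$ of a multiple of $q$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
The set of $n$ for which both $E_n^+$ and $E_n^-$ are irreducible over $\QQ$ has natural density one. More precisely:
\begin{itemize}
\item[(1)] Fix $v\geq0$ and distinct odd primes $q_1,q_2$. Then both polynomials are irreducible for every sufficiently large odd multiple $n$ of $2^vq_1q_2$.
\item[(2)] Fix $m\geq2$. Then both polynomials are irreducible for $n=mq$ whenever $q$ is a sufficiently large prime.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (1) or (2) fails. Then infinitely many $n$ of the given form admit an essential factor of degree $d\leq n/2$. Passing to a subsequence, we may assume that $d/n$ tends to a limit $\lambda\leq1/2$.

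In case (1), take $e_0,e_1,e_2$ as in \eqref{levels}. By Proposition~\ref{ratios}, $\lambda$ belongs to each $\Lambda_{e_j}$. So the six numbers
$$\exp(\log b_{e_j}),\qquad\exp(\lambda\log b_{e_j})\qquad(j=0,1,2)$$
are algebraic. The six exponentials theorem of Lang and Ramachandra \cite[Theorem~1.12]{Wal} states that, if $x_1,x_2$ are $\QQ$-linearly independent complex numbers and so are $y_0,y_1,y_2$, then at least one of the numbers $\exp(x_ky_j)$ is transcendental. In view of Lemma~\ref{independent}, the numbers $1$ and $\lambda$ must be dependent. Thus $\lambda$ is a rational element of $\Lambda_{e_0}$, which contradicts Lemma~\ref{rational}.

In case (2), let $e$ be a prime factor of $m$ if $m$ is odd. If $m$ is even, let $e=2^{v+1}$, where $2^v$ is the largest power of $2$ dividing $m$. Then $e$ is a prime power and is admissible for $n$, so $\lambda\in\Lambda_e$. By Lemma~\ref{ramified}, $m\lambda$ is an integer. This again contradicts Lemma~\ref{rational}.

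For the density statement, fix an integer $K$. Consider those $n$ which are not divisible by $2^K$ and have at least two distinct odd prime factors below $K$. They fall into finitely many of the families in (1), so only finitely many of them are exceptions. The other integers have density at most
$$2^{-K}+\Bigl(1+\sum_q\frac1{q-1}\Bigr)\prod_q\Bigl(1-\frac1q\Bigr),$$
where $q$ runs through the odd primes below $K$. This tends to $0$ as $K\to\infty$, because $\sum1/q$ diverges.
\end{proof}

\begin{remark}
(a) If $6\mid b$, then $f_b=E_b^+$ has degree $b$, and
$$\QQ[x_1,x_2,x_3]/(p_1,p_b)\cong\QQ[x_1,x_2]/\bigl(x_2^bf_b(x_1/x_2)\bigr).$$
So $(p_1,p_b)$ is a prime ideal over $\QQ$ for almost all multiples $b$ of $6$. For these $b$, the sequence $p_1,p_b,g$ is regular for \emph{every} rational form $g$ of positive degree outside $(p_1,p_b)$.

\smallskip
(b) If $n$ is prime, the only admissible value of $e$ is $n$ itself. Proposition~\ref{size} still holds, but Proposition~\ref{ratios} says nothing. This is why Mirimanoff's original conjecture is not covered.
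\end{remark}

\appendix

\section*{Appendix: The size of an essential factor}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Proposition~\ref{size}. All implied constants are absolute.

Let $\alpha_1,\dots,\alpha_\delta$ be the roots of an irreducible factor of $F$ over $\QQ(i)$. Then $\delta$ equals $d$ or $d/2$, so $6\leq\delta\leq n$. Let $|\beta|,|\gamma|\leq2$, and assume that $|\alpha_j-\gamma|\geq n^{-2}$ for all $j$. We shall show that
\begin{equation}\label{goal}
\prod_{j=1}^\delta\frac{|\alpha_j-\beta|}{|\alpha_j-\gamma|}\leq\exp\Bigl(\delta\bigl(U(\beta)-U(\gamma)\bigr)+O(\delta^{3/4}\log n)\Bigr).
\end{equation}
This is enough. By Lemma~\ref{basic}, the point $0$ has distance at least $n^{-2}$ from the roots of $F$, and $1\leq|F(0)|\leq2n$. Also $U(0)=0$. So the proposition follows on applying \eqref{goal} to the pairs $(\beta,0)$ and $(0,\beta)$ and multiplying over the one or two factors of $F$ over $\QQ(i)$.

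We deform $P$ by giving its three terms variable coefficients:
$$\PP=\theta_0+\theta_1t^n+\eps\theta_2(t+1)^n=c_0(t)\theta_0+c_1(t)\theta_1+c_2(t)\theta_2 .$$
Put
$$M=\lceil n^2\delta^{-1/4}\rceil,\qquad\text{so that}\qquad n^{7/4}\leq M\leq n^2.$$
We construct a polynomial $\Phi$ over $\ZZ[i]$ whose product with $(t-\beta)^M/(t-\gamma)^M$ has controlled size on the surface $\PP=0$. Then we estimate a non-zero derivative of $\Phi$ at the $\alpha_j$ from both sides.

Let $V_k$ be the space of complex forms of degree $k$ in $\theta_0,\theta_1,\theta_2$, and let $s_k=\binom{k+2}2$ be its dimension. For a space $V$ of forms, $V[t]_k$ denotes the space of polynomials in $t$ of degree less than $k$ with coefficients in $V$. The norm $\|\cdot\|$ is the largest modulus of a coefficient, and determinants refer to monomial bases.

\medskip
{\it Step 1: Division by $\PP$.} Choose $\nu\in\{0,1,2\}$ with $|c_\nu(\beta)|=\exp(nU(\beta))$. Let $V^\beta\subset V_n$ be spanned by the $n+1$ monomials which do not involve $\theta_\nu$. Define
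\begin{gather*}
L_\beta\colon V_n[t]_n\oplus V^\beta[t]_M\oplus V_{n-1}[t]_M\longrightarrow V_n[t]_{n+M},\\
L_\beta(\Phi,C,Q)=(t-\beta)^M\Phi+C+\PP Q .
\end{gather*}
Both spaces have dimension $(n+M)s_n$. We claim that
\begin{equation}\label{L}
|\det L_\beta|=\exp\bigl(nMs_{n-1}U(\beta)\bigr),\qquad\|L_\beta\|,\ \|L_\beta^{-1}\|\leq n^{O(M)}.
\end{equation}

Replacing the powers of $t$ by the powers of $t-\beta$ does not change the determinant. The basis of the first summand is then mapped onto the basis vectors divisible by $(t-\beta)^M$. Modulo these, the matrix is block triangular with $M$ diagonal blocks, each equal to
$$V^\beta\oplus V_{n-1}\longrightarrow V_n,\qquad(C,Q)\longmapsto C+\PP|_{t=\beta}\,Q .$$
Order the monomials by their degree in $\theta_\nu$. This block becomes triangular, with $n+1$ diagonal entries $1$ and $s_{n-1}$ diagonal entries $c_\nu(\beta)$. This proves the formula for the determinant.

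The bound for $\|L_\beta\|$ is clear. For the inverse, let $R\in V_n[t]_{n+M}$ with $\|R\|\leq1$. On the disc $|t-\beta|\leq1/n$ we have
$$|c_\nu(t)|\geq\Bigl(1-\frac1n\Bigr)^n\geq\frac14,\qquad\Bigl|\frac{c_\mu(t)}{c_\nu(t)}\Bigr|\leq\Bigl(\frac{n+1}{n-1}\Bigr)^n\leq9\quad(\mu=0,1,2).$$
Divide $R$ by $\PP$ as a polynomial in $\theta_\nu$. This takes $n$ steps, and each multiplies the sum of the moduli of the coefficients by a bounded factor. We get $R=\tilde C+\PP\tilde Q$, where $\tilde C$ does not involve $\theta_\nu$, and the coefficients of $\tilde C$ and $\tilde Q$ are holomorphic functions of $t$ bounded by $\exp(O(M))$ on the disc.

Let $C$ and $Q$ be their Taylor polynomials at $\beta$ of degree less than $M$. By Cauchy's inequalities, $\|C\|,\|Q\|\leq n^{O(M)}$. Now $R-C-\PP Q=(t-\beta)^M\Phi$ with $\Phi\in V_n[t]_n$. Cauchy's inequalities on the circle $|t|=3$, where $|t-\beta|\geq1$, give $\|\Phi\|\leq n^{O(M)}$. This proves \eqref{L}.

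\medskip
{\it Step 2: The auxiliary polynomial.} Define $L_\gamma$ in the same way. The map $L_\gamma^{-1}L_\beta$ is the identity on the third summand. So it induces an isomorphism
$$K\colon V_n[t]_n\oplus V^\beta[t]_M\longrightarrow V_n[t]_n\oplus V^\gamma[t]_M,$$
and $K(\Phi,C)=(\Psi,B)$ implies
$$(t-\beta)^M\Phi+C\equiv(t-\gamma)^M\Psi+B\pmod{\PP}.$$
By \eqref{L},
$$|\det K|=\exp\bigl(nMs_{n-1}(U(\beta)-U(\gamma))\bigr),$$
and $\|K^{-1}\|\leq H$ for some $H$ with $1\leq H\leq n^{O(M)}$.

Let $r_1=ns_n$ and $r_2=M(n+1)$ be the dimensions of the two summands, and let $r=r_1+r_2$. Define $\rho>0$ by
$$\rho^{r_1}=2^r\,(2Hn^{4M})^{r_2}\,|\det K| .$$
Since $s_{n-1}/s_n=1+O(1/n)$ and $r_2/r_1=O(\delta^{-1/4})$, we have
\begin{equation}\label{rho}
\frac{\log\rho}M=U(\beta)-U(\gamma)+O(\delta^{-1/4}\log n).
\end{equation}

Consider the lattice of pairs $(\Phi,C)$ in which $\Phi$ has coefficients in $\ZZ[i]$ and $C$ has coefficients in $2H\rho\,\ZZ[i]$. Its image under $K$ has covolume $|\det K|^2(2H\rho)^{2r_2}$ in a space of real dimension $2r$. The convex body
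\begin{equation}\label{body}
\|\Psi\|\leq\rho,\qquad\|B\|\leq\rho\,n^{-4M}
\end{equation}
has volume $\pi^r\rho^{2r}n^{-8Mr_2}$, which is $(4\pi)^r$ times that covolume. By Minkowski's theorem, some non-zero lattice point $(\Phi,C)$ is mapped into \eqref{body}. Then $\|C\|\leq H\rho$, which forces $C=0$. So $\Phi\neq0$, and
\begin{equation}\label{cong}
(t-\beta)^M\Phi\equiv(t-\gamma)^M\Psi+B\pmod{\PP},
\end{equation}
with $\Psi$ and $B$ as in \eqref{body}.

\medskip
{\it Step 3: A non-zero derivative.} Let $T$ be a new variable, and denote by a star the substitution
\begin{equation}\label{sub}
\theta_0=1,\qquad\theta_1=\frac T{t^n},\qquad\theta_2=-\frac{\eps(1+T)}{(t+1)^n}.
\end{equation}
Then $\PP^*=0$. We have $\Phi^*\neq0$. To see this, divide by $\PP$ with respect to $\theta_0$ and write $\Phi=\PP Q+R$, where $R$ is a form in $\theta_1,\theta_2$ over $\CC[t]$. Since $\Phi$ has smaller degree in $t$ than $\PP$, we have $R\neq0$. Since $\theta_1^*/\theta_2^*$ is transcendental over $\CC(t)$, it follows that $\Phi^*=R^*\neq0$.

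Thus $\Omega=(t(t+1))^{n^2}\Phi^*$ is a non-zero polynomial over $\ZZ[i]$, of degree at most $d_1=3n^2$ in $t$ and at most $d_2=n$ in $T$. Put
$$D_{k,l}=\frac1{k!\,l!}\frac{\partial^{k+l}}{\partial t^k\,\partial T^l}.$$
The \emph{index} of $\Omega$ at a point is the least value of $k/d_1+l/d_2$ for which $D_{k,l}\Omega$ does not vanish there. We use Dyson's lemma \cite{Dy} in the following form, which is contained in \cite[Theorem~0.4]{EV}. \emph{Suppose that a non-zero polynomial with degrees at most $d_1\geq d_2$ has index at least $\iota$, where $0\leq\iota\leq1$, at $g\geq2$ points of $\CC^2$ with pairwise distinct first coordinates and pairwise distinct second coordinates. Then}
$$\frac{g\,\iota^2}2\leq1+(g-2)\frac{d_2}{d_1}.$$

The points $(\alpha_j,\alpha_j^n)$ are conjugate over $\QQ(i)$. So the same derivatives of $\Omega$ vanish at all of them, and they have a common index $\iota$. For a root $\alpha$ of $P$, the value $\alpha^n$ determines $|\alpha|$ and $|1+\alpha|$, and hence determines $\alpha$ up to complex conjugation. So we can select $g\geq\delta/2$ of the points with distinct second coordinates. As $g\leq n$, Dyson's lemma gives
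$$\min\{\iota,1\}^2\leq\frac{16}{3\delta}<1,$$
and so $\iota\leq3\delta^{-1/2}$.

Choose $(k,l)$ realizing the index, and put $D=D_{k,l}$ and $J=n+k+nl$. Then
\begin{equation}\label{J}
J=O(n^2\delta^{-1/2})=O(M\delta^{-1/4}).
\end{equation}
Set $w_j=(D\Phi^*)(\alpha_j,\alpha_j^n)$. By Leibniz's rule and the minimality of $(k,l)$, we have $w_j\neq0$ and
\begin{equation}\label{leibniz}
D\bigl((t-\beta)^M\Phi^*\bigr)(\alpha_j,\alpha_j^n)=(\alpha_j-\beta)^Mw_j .
\end{equation}

\medskip
{\it Step 4: The lower bound.} The function $\Phi^*$ is a $\ZZ[i]$-linear combination of terms
$$t^{c-na}(t+1)^{-nb}\,T^a(1+T)^b,\qquad 0\leq c<n.$$
Apply $D$ to such a term and substitute $t=\alpha_j$, $T=\alpha_j^n$ and $1+T=-\eps(1+\alpha_j)^n$. The result is an integral linear combination of the numbers
$$\alpha_j^{\,c-k_1-nl_1}(1+\alpha_j)^{-k_2-nl_2},\qquad k_1+k_2=k,\quad l_1+l_2=l.$$
By Lemma~\ref{basic}(1), the numbers $(2n)^Jw_j$ are algebraic integers. Their product is a non-zero element of $\ZZ[i]$. Hence
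\begin{equation}\label{lower}
\prod_{j=1}^\delta|w_j|\geq(2n)^{-\delta J}.
\end{equation}

\medskip
{\it Step 5: The upper bound.} Fix $j$, write $\alpha=\alpha_j$, and consider the polydisc
$$|t-\alpha|\leq n^{-5},\qquad|T-\alpha^n|\leq(4n)^{-n}.$$
By Lemma~\ref{basic}(2), on this polydisc we have $|T|\leq2|\alpha|^n$ and $|1+T|\leq2|1+\alpha|^n$, the three functions \eqref{sub} are holomorphic and bounded by $3$, and $|t|\leq n^2$. Since $|\alpha-\gamma|\geq n^{-2}$ and $M\leq n^2$, we also have $|t-\gamma|^M\leq2|\alpha-\gamma|^M$. Now \eqref{body} gives
$$|\Psi^*|\leq r_13^nn^{2n}\rho,\qquad|B^*|\leq r_23^nn^{-2M}\rho\leq r_23^n\rho\,|\alpha-\gamma|^M .$$
By \eqref{cong}, the function $(t-\beta)^M\Phi^*$ is therefore bounded on the polydisc by $n^{O(n)}\rho\,|\alpha-\gamma|^M$. Cauchy's inequality for $D$ contributes the factor $n^{5k}(4n)^{nl}$. With \eqref{leibniz}, we obtain
$$|\alpha_j-\beta|^M|w_j|\leq n^{O(J)}\rho\,|\alpha_j-\gamma|^M .$$

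Multiply over $j$, use \eqref{lower}, and take $M$-th roots. This gives
$$\prod_{j=1}^\delta\frac{|\alpha_j-\beta|}{|\alpha_j-\gamma|}\leq\rho^{\delta/M}\,n^{O(\delta J/M)}.$$
By \eqref{rho} and \eqref{J}, this is \eqref{goal}, and Proposition~\ref{size} is proved.

\end{document}
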